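\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
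\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Multiplicity bounds beyond spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of a real reductive group $G$, with nilpotent orbit $\bO$. Aizenbud and Gourevitch proved that $\pi$ has finite multiplicity in the Schwartz space of a $G$-manifold that is spherical with respect to every orbit in $\overline{\bO}$. We show that the single orbit $\bO$ suffices, and that the multiplicity is at most a constant times the Bernstein degree of $\pi$. For complex groups and Richardson orbits our hypothesis is also necessary. We further prove their conjecture on the regularity of relative characters, and a finiteness theorem twisted by an arbitrary character.
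\end{abstract}
\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive group over $\R$ with complex Lie algebra $\fg$, and let $G$ be a finite cover of an open subgroup of $\bG(\R)$. Let $\bX$ be a smooth equidimensional $\bG$-variety over $\R$, with real points $X$ and moment map $\mu:T^*\bX\to\fg^*$. Following \cite{AG}, we call $\bX$ \emph{$\bO$-spherical}, for a nilpotent orbit $\bO\subset\fg^*$, if
$$\dim\mu^{-1}(\bO)\le\dim\bX+\tfrac12\dim\bO .$$
For $\bX=\bG/\bH$ this means $\dim\bO\cap\fh^\perp\le\frac12\dim\bO$. For a union $\Xi$ of orbits, \emph{$\Xi$-spherical} means $\bO$-spherical for all $\bO\subset\Xi$.

Representations of $G$ will be smooth Fr\'echet representations of moderate growth and finite length. If $\pi$ is irreducible, the associated variety of its annihilator is the closure of one nilpotent orbit $\bO(\pi)$. We write $\deg\pi$ for the Bernstein degree of $\pi$. A \emph{twisted algebraic bundle} on $X$ is an equivariant algebraic vector bundle tensored with a finite-dimensional representation of $G$.

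The main theorem of \cite{AG} says that $\pi$ has finite multiplicity in the Schwartz space $\Sc(X)$ if $\bX$ is $\overline{\bO(\pi)}$-spherical. We remove the closure from the hypothesis, and replace finiteness by a bound of optimal order.

\begin{introthm}[\S\ref{ss:A}]\label{A}
There is a constant $C$, depending only on $G$ and $\bX$, with the following property. If $\pi$ is irreducible and $\bX$ is $\bO(\pi)$-spherical, then for every twisted algebraic bundle $\cE$,
$$\dim\Hom_G(\Sc(X,\cE),\pi)\le C\cdot\rk\cE\cdot\deg\pi .$$
\end{introthm}

The number $\deg\pi$ is the sum of the multiplicities in the associated cycle of $\pi$, each weighted by the degree of the corresponding orbit closure. Thus Theorem \ref{A} proves the bound conjectured in \cite[\S1.5]{AG}.

For complex groups there is a converse.

\begin{introthm}[\S\ref{ss:B}]\label{B}
Let $\bG_0$ be a connected complex reductive group, $\bX_0$ a smooth equidimensional $\bG_0$-variety, and $\bO_0$ a Richardson orbit. Regard $G=\bG_0(\C)$ and $X=\bX_0(\C)$ as real points by restriction of scalars. Let $\bO$ be the product of $\bO_0$ and its complex conjugate. The following are equivalent.
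\begin{enumerate}[(i)]
\item $\bX_0$ is $\bO_0$-spherical.
\item For some $C$, the bound of Theorem \ref{A} holds for all $\cE$ and all irreducible $\pi$ with $\bO(\pi)=\bO$.
\item $\dim\Hom_G(\Sc(X,\cE),\pi)<\infty$ for all such $\cE$ and $\pi$.
\end{enumerate}
\end{introthm}

In type A all nilpotent orbits are Richardson, so there the criterion applies to every orbit.

The finiteness theorem of \cite{AG} rests on the holonomicity of certain distributions. We show that they are regular holonomic. Part (ii) below is the second conjecture of \cite[\S1.5]{AG}.

\begin{introthm}[\S\ref{ss:C}]\label{C}
Let $G=\bG(\R)$, and let $I\subset\cU(\fg)$ be a two-sided ideal whose associated variety $\Xi=\cV(I)$ lies in the nilpotent cone.
\begin{enumerate}[(i)]
\item Let $\bX,\bY$ be $\Xi$-spherical. Every $\Delta G$-invariant tempered distribution on $X\times Y$ that is killed by $I$ in the first variable generates a regular holonomic D-module.
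\item Let $\bG/\bH_1$ and $\bG/\bH_2$ be $\Xi$-spherical, and let $\chi_i$ be a character of $\fh_i$ vanishing on the Lie algebra of the unipotent radical of $\bH_i$. Let $\pi$ be killed by $I$, and let $\eta_1\in(\pi^*)^{\fh_1,\chi_1}$ and $\eta_2\in(\widetilde\pi^*)^{\fh_2,\chi_2}$. Then the relative character $f\mapsto\langle\eta_1,\pi(f)\eta_2\rangle$ generates a regular holonomic D-module.
\end{enumerate}
\end{introthm}

\subsection{Homogeneous case}
Let $\bH\subset\bG$ be an algebraic subgroup and $\chi$ a character of $\fh$. The abelianization of $\bH^\circ$ is the product of a vector group and a torus. Accordingly $\chi=\chi_a+\chi_m$, and we call $\chi_a$ the \emph{additive part} of $\chi$. We write $\chi_a+\fh^\perp$ for the set of elements of $\fg^*$ that restrict to $\chi_a$.

A twisted finiteness theorem was predicted in \cite[\S1.6]{AG}, under unspecified conditions on $\fh$ and $\chi$. On homogeneous spaces no conditions are needed.

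\begin{introthm}[\S\ref{ss:D}]\label{D}
Let $\pi$ be irreducible and $\bO=\bO(\pi)$. If $\dim\bO\cap(\chi_a+\fh^\perp)\le\frac12\dim\bO$, then $\dim\Hom_\fh(\pi,\chi)<\infty$. If the inequality is strict, then $\Hom_\fh(\pi,\chi)=0$.
\end{introthm}

\subsection{Branching problems}
Applying Theorem \ref{A} to $(\bG\times\bH)/\Delta\bH$ and using Frobenius reciprocity gives the following.

\begin{introcor}
Let $\bH\subset\bG$ be a connected reductive subgroup over $\R$, and let $p:\fg^*\to\fh^*$ be the restriction map. There is $C$ such that
$$\dim\Hom_{\bH(\R)}(\pi,\tau)\le C\deg\pi\deg\tau$$
for all irreducible representations $\pi$ of $\bG(\R)$ and $\tau$ of $\bH(\R)$ that satisfy
$\dim\bO(\pi)\cap p^{-1}(\bO(\tau))\le\frac12(\dim\bO(\pi)+\dim\bO(\tau))$.
\end{introcor}

\subsection{Examples}
In \S\ref{ss:ex} we give three examples. The first is $\bO(\pi)$-spherical but not $\overline{\bO(\pi)}$-spherical, and $\pi$ occurs in it. Hence even the finiteness in Theorem \ref{A} applies in new cases. This example also answers a question of \cite[\S1.6]{AG}. The second shows that $\deg\pi$ cannot be replaced by a function of smaller order. The third shows that Theorem \ref{B} fails for non-Richardson orbits.

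\subsection{Related results}
For spherical homogeneous spaces, Kobayashi and Oshima \cite{KO} bound the multiplicities independently of $\pi$. Kitagawa \cite{Kit} characterizes uniform boundedness by means of polynomial identities. Such uniform bounds fail in our generality.

The closest quantitative result is due to Tauchi \cite{Tau2}. If $\bP$ is a real parabolic subgroup with finitely many orbits on $\bG/\bH$, he bounds the multiplicity of the full induced representation $\operatorname{Ind}_P^G\sigma$ by $C\rk\cE\dim\sigma$. Theorem \ref{A} treats all orbits and all irreducible representations, and does not require $\bX$ to be homogeneous.

Tauchi \cite{Tau1} also obtains infinite multiplicities from infinitely many orientable orbits on $G/P$. The analogue of Theorem \ref{B} for orbit closures and homogeneous spaces follows from his work and \cite{AG}. We too integrate over orbits. The additional point is to locate the infinite multiplicity in a constituent with orbit exactly $\bO$.

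For spherical subgroups, Theorem \ref{C}(ii) is due to Li \cite{Li}. The vanishing in Theorem \ref{D} extends results of Gourevitch and Sayag \cite{GS}. They treat the untwisted case with $\overline\bO$ in place of $\bO$, and certain twisted cases with $\fh$ built from a parabolic subalgebra.

Our growth estimates refine classical arguments of Joseph and Vogan on Gelfand--Kirillov dimension (see \cite{Vog1} and \cite[Ch.~9]{KL}). The removal of the closure uses a theorem of Losev \cite{Los}. Section \ref{s:p} uses the method of Katz \cite{Kat} and $p$-supports \cite{Kon,Bit}. The reduction of primitive ideals modulo $p$ was used earlier by Premet \cite{Pre}.

\subsection{Open questions}
We do not obtain a necessary and sufficient condition for finite multiplicities for general real forms, or for non-Richardson orbits. We also do not know whether the linear bound holds in Theorem \ref{D}.

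\subsection{Structure of the paper}
In \S\ref{s:HC} we bound tensor products with a Harish-Chandra module. In \S\ref{s:Dmod} we apply this to D-modules on $\bX$. In \S\ref{s:rep} we deduce Theorem \ref{A}, prove Theorem \ref{B}, and give the examples. In \S\ref{s:p} we prove Theorems \ref{C} and \ref{D}.

\section{Growth of Harish-Chandra modules}\label{s:HC}

\subsection{Preliminaries and notation}\label{ss:not}
Let $\cU=\bigcup\cU_n$ be the enveloping algebra of $\fg$ with its standard filtration. For a finitely generated left or right $\cU$-module $N$, let $\AV(N)\subset\fg^*$ be its associated variety, and let $\mult_\Lambda N$ be its multiplicity along a component $\Lambda$. If $k=\dim\AV(N)$ and $(N_n)$ is a good filtration, then
$$\dim N_n\sim\deg N\cdot\frac{n^k}{k!},\qquad\text{where}\quad\deg N=\sum_{\dim\Lambda=k}\mult_\Lambda N\cdot\deg\Lambda .$$

The restriction of an irreducible representation to $G^\circ$ is a finite sum of irreducible ones, all with the same annihilator. So in Theorems \ref{A} and \ref{D} we may assume that $G$ is connected. We assume this in \S\S\ref{s:HC}--\ref{s:Dmod}.

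Fix a maximal compact subgroup $K$ and an irreducible Harish-Chandra $(\fg,K)$-module $M$. It is simple over $\cU$. Let $I$ be its annihilator, $A=\cU/I$, $\cV(I)=\overline\bO$, and $d=\frac12\dim\bO$. Then $\dim\AV(M)=d$ by \cite[Theorem 8.4]{Vog2}.

\begin{thm}[{\cite[Theorem 1.1]{Los}}]\label{Losev}
If $S$ is a simple faithful $A$-module, then every irreducible component of $\AV(S)$ meets $\bO$, and $\AV(S)\cap\bO$ is coisotropic in $\bO$.
\end{thm}

The prime ring $A$ has finite length as a bimodule. It therefore has a smallest non-zero two-sided ideal $J$. We have $J^2=J$ and $JM=M$.

Fix a Weyl-invariant norm on the weights of $K$. For a $K$-module $V$, let $V[n]$ be the sum of the isotypic components whose highest weight has norm at most $n$.

In this section $C$ denotes a constant depending only on $G$. The symbol $\ell(n)$ denotes a function $an+c$, where \emph{the slope $a$ depends only on $G$}, while $c$ may depend on the modules involved. Both may change from line to line.

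\subsection{A quantitative density theorem}

\begin{lem}\label{compare}
If $L$ is a Harish-Chandra module with a good filtration, then $L_n\subset L[\ell(n)]$ and $L[n]\subset L_{\ell(n)}$.
\end{lem}
\begin{proof}
Good filtrations are equivalent up to a shift, so we may assume that $L_n=\cU_nL_0$ with $L_0$ stable under $K$. The first inclusion is then clear.

The module $\gr L$ is supported on the cone of nilpotent elements of $\fk^\perp$. Hence it has a finite graded $K$-stable filtration whose factors are quotients of modules $R\otimes V$. Here $R$ is the coordinate ring of one of the finitely many components of this cone, and $V$ is a finite-dimensional $K$-module. By the Kostant--Rallis theorem $K_\C$ has a dense orbit on each component, so $R^K=\C$.

The algebra spanned by the highest weight vectors of $R$ is finitely generated. Choose homogeneous generators of degrees $d_i>0$ and weights $\nu_i$. If $0$ were in the convex hull of the $\nu_i$, some non-trivial monomial in the generators would be $K$-invariant. It would be non-zero since $R$ is a domain, contradicting $R^K=\C$. So some linear functional is at least $d_i$ on each $\nu_i$.

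It follows that the highest weights in degree $j$ of $R$ have norm at least $j/C$. Tensoring with $V$ moves highest weights by a bounded amount. Thus a $K$-type of norm at most $n$ occurs in $\gr_jL$ only if $j\le\ell(n)$.
\end{proof}

We will use the following interpolation fact. Given a point of a fixed lattice, there is a polynomial of degree $\ell(n)$ that equals $1$ there and vanishes at all other lattice points within distance $n$. With the given point as origin, take $\prod_i\prod_{0<|j|\le\ell(n)}(1-x_i/j)$.

Fix $r_0$ with $M_0:=M[r_0]\ne0$, and put $M_n=\cU_nM_0$.

\begin{prop}\label{density}
Every linear map $f:M_n\to M_0$ is the restriction of an element of $\cU_{\ell(n)}$.
\end{prop}
\begin{proof}
Let $P:M\to M_0$ be the $K$-equivariant projection. We first show that some element of $\cU_{\ell(n)}$ acts on $M[n]$ as $P$. Let $\delta$ be a highest weight occurring in $M_0$. Take an interpolation polynomial at $\delta+\rho_K$ for the weight lattice of $K$ shifted by $\rho_K$, and sum its Weyl translates. By the Harish-Chandra isomorphism we get a central element of $\cU(\fk)$ of degree $\ell(n)$. It acts by $1$ on the type $\delta$ and by $0$ on the other types of norm at most $n$. Now sum over $\delta$.

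Let $L$ be the right $\cU$-module of linear maps $M\to M_0$ that vanish on all but finitely many $K$-types. It is a sum of $\dim M_0$ copies of the simple Harish-Chandra module dual to $M$. The coordinates of $P\in L$ are linearly independent, so $L=P\cU$ by Jacobson's density theorem.

By Lemma \ref{compare} for $M$, the map $f$ extends to an element of $L[\ell(n)]$. By the same lemma for $L$, this element equals $Pu$ with $u\in\cU_{\ell(n)}$. Finally $uM_n\subset M[\ell(n)]$, so we may replace $P$ by the element constructed in the first paragraph.
\end{proof}

\begin{lem}\label{square}
$\deg A\le C(\deg M)^2$.
\end{lem}
\begin{proof}
Let $A_n$ be the image of $\cU_n$, and let $0\ne a\in A_n$. We claim that $\ad(\cU_{\ell(n)})a$ contains a non-zero $\ad(\fg)$-submodule $V$. The weights of $A_n$ have norm at most $\ell(n)$. So applying at most $\ell(n)$ raising operators to $a$ gives a non-zero vector killed by all raising operators. An interpolation polynomial on a Cartan subalgebra extracts one of its weight components. The irreducible module generated by this component is reached by at most $\ell(n)$ lowering operators. This proves the claim.

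If $a$ kills $M_k$, then $\ad(\cU_j)a$ kills $M_{k-j}$. Hence if $a$ kills $M_{\ell(n)}$, for a suitable $\ell$, then $VM_0=0$. This gives $VM=V\cU M_0=\cU VM_0=0$, which is impossible.

Therefore $A_n$ embeds into $\Hom_\C(M_{\ell(n)},M_{\ell(n)+n})$. Compare the coefficients of $n^{2d}$.
\end{proof}

\subsection{Tensor products}
Let $N$ be a finitely generated right $A$-module with $\dim\AV(N)\cap\bO\le d$. Put
$$\deg_\bO N:=\sum_\Lambda\mult_\Lambda N\cdot\deg\Lambda,$$
where $\Lambda$ runs over the $d$-dimensional components of $\AV(N)$ that meet $\bO$. This number is additive in exact sequences. We assume nothing about $\AV(N)$ outside $\bO$.

\begin{prop}\label{key}
$\dim(N\otimes_AM)\le C\deg_\bO N/\deg M$.
\end{prop}
\begin{proof}
Suppose first that $N=S$ is simple and faithful. By Theorem \ref{Losev}, all components of $\AV(S)$ have dimension $d$ and meet $\bO$. Thus $\deg_\bO S=\deg S>0$.

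Any finite-dimensional subspace $W\subset S\otimes_AM$ lies in the image of $S_0\otimes M_0$, for some finite-dimensional $S_0\neq 0$. Put $S_n=S_0\cU_n$ and consider the map
$$S_{\ell(n)}\to\Hom_\C(M_n,S\otimes_AM),\qquad s\mapsto(v\mapsto s\otimes v).$$
Let $s_0\in S_0$, $v_0\in M_0$ and $f\in M_n^*$. Proposition \ref{density} gives $u\in\cU_{\ell(n)}$ with $uv=f(v)v_0$ on $M_n$. Then $s_0u$ is sent to $f(\cdot)\,s_0\otimes v_0$. So the image contains $\Hom_\C(M_n,W)$, and
$$\dim W\cdot\dim M_n\le\dim S_{\ell(n)} .$$
Letting $n\to\infty$ gives $\dim W\cdot\deg M\le C\deg S$.

For general $N$ we use induction on $\deg_\bO N$. Since $JM=M$, the map $NJ\otimes_AM\to N\otimes_AM$ is onto. If $NJ=0$ we are done. Otherwise choose an exact sequence
$$0\to N'\to NJ\to S\to0$$
with $S$ simple. Then $SJ=S$ because $J^2=J$, so $S$ is faithful. We have $\deg_\bO N'+\deg_\bO S\le\deg_\bO N$ and $\deg_\bO S>0$. Apply the first case to $S$ and the induction hypothesis to $N'$.
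\end{proof}

\section{Geometry and D-modules}\label{s:Dmod}
We keep the notation of \S\ref{s:HC} and assume that $\bX$ is $\bO$-spherical. Constants may now depend on $\bX$. They may also depend on $\bO$, since there are finitely many nilpotent orbits.

\subsection{Special orbits}
Let $\fh_x$ be the stabilizer in $\fg$ of $x\in\bX$. Call $x$ \emph{special} if $\dim\bO\cap\fh_x^\perp=d$.

\begin{lem}\label{special}
We have $\dim\bO\cap\fh_x^\perp\le d$ for all $x$. The special points form finitely many $\bG$-orbits.
\end{lem}
\begin{proof}
The fiber of $\mu^{-1}(\bO)\to\bX$ over $x$ has dimension
$$\dim\bX-\dim\bG x+\dim\bO\cap\fh_x^\perp .$$
Considering the preimage of $\bG x$ gives the first assertion. The special set is constructible and invariant. Split it into finitely many invariant irreducible subvarieties $\bY$, on each of which the orbits have constant dimension $k$. Then $\dim\bY+\dim\bX-k+d\le\dim\bX+d$, so $\bY$ is one orbit.
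\end{proof}

\subsection{Modules supported on an invariant subvariety}\label{ss:local}
Let $\bU\subset\bX$ be an affine open set with \'etale coordinates $(y,z)=(y_i,z_j)$. Suppose that $\fa=(z)$ is the ideal of an irreducible subvariety $\bY\subset\bU$ that is open in a $\bG$-invariant subvariety. Then $\fa$ is $\fg$-stable. Let $D$ be the ring of differential operators on $\bU$. We assume given:
\begin{itemize}
\item a Lie algebra map $\rho:\fg\to\operatorname{Mat}_e(D)$ such that $\rho(\xi)$ differs from the vector field of $\xi$ by a matrix of functions;
\item a left $D$-module $F$, each element of which is killed by a power of $\fa$;
\item a $\fg$-map $\varphi:M\to F^e$ such that the coordinates of the vectors $\varphi(v)$ generate $F$.
\end{itemize}

Since $M$ is finitely generated, so is $F$, and $\fa^{k+1}\varphi(M)=0$ for some $k$. By Kashiwara's lemma \cite[\S1.6]{HTT}, $F=\C[\partial_z]\otimes F_0$. Here $F_0$ is the space of elements killed by $\fa$, a finitely generated D-module on $\bY$. By generic freeness we may shrink $\bU$, keeping $\bY$ non-empty, so that $F_0$ is free over $\cO(\bY)$. Let $w$ be its rank, a priori possibly infinite.

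\begin{prop}\label{local}
\begin{enumerate}[(i)]
\item If $\bY$ contains no special point, then $F=0$.
\item If $\bY$ is open in a $\bG$-orbit, then $w\le Ce\deg M$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose $F\ne0$, and take $k$ minimal. Then $f\otimes v\mapsto f\varphi(v)$ is a non-zero $\fg$-map $(\fa^k/\fa^{k+1})\otimes M\to F_0^e$, and it is $\cO(\bY)$-linear in $f$. Since $F_0$ is free, the induced map on fibers is non-zero at some $x\in\bY$.

Let $W$ be the fiber of $F_0$ at $x$. The vector field of $\xi\in\fh_x$ has the form $\sum a_i\partial_{y_i}+\sum b_j\partial_{z_j}$ with $a_i(x)=0$ and $b_j\in\fa$. So it acts on $W$ by the scalar $-\sum_j(\partial_{z_j}b_j)(x)$. Composing with a suitable functional on $W$, we get a non-zero $\fh_x$-map from $M$ to a finite-dimensional module $\tau$.

Thus $N\otimes_AM\ne0$ for $N=\tau^*\otimes_{\cU(\fh_x)}A$. Since $\AV(N)\subset\fh_x^\perp$, Lemma \ref{special} and Proposition \ref{key} show that $x$ is special.

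(ii) Fix $x\in\bY$, normalize $y(x)=0$, and put $\bS=\{y=0\}$. After shrinking $\bU$ we have $\bS\cap\bY=\{x\}$, and the action map $\bG\times\bS\to\bX$ is smooth. Let $\delta_x=\C[\partial_z]$ be the delta module of $D(\bS)$ at $x$. Then $F/yF=\delta_x\otimes W$, where $W$ is the fiber of $F_0$ at $x$.

\emph{Step 1: a right $A$-module.}
View $(D/yD)^e$ as a space of row vectors, with $\cU$ acting on the right through $\rho$. Put
$$\cN=(D/yD)^e\otimes_\cU A .$$
This is a $(D(\bS),A)$-bimodule. The pairing $Q\otimes v\mapsto Q\varphi(v)$ gives a surjection $\cN\otimes_AM\to\delta_x\otimes W$. Let $\cN'$ be the image of the corresponding map $\cN\to\Hom_\C(M,\delta_x\otimes W)$.

The image of an operator $Q$ of order $j$ is killed by $\fa^{k+j+1}$. By Kashiwara's lemma, $\cN'=\delta_x\otimes N$ for a right $A$-submodule $N\subset\Hom_\C(M,W)$. The evaluation map $N\otimes_AM\to W$ is onto.

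\emph{Step 2: the multiplicities of $N$.}
Since $\fg$ and $T\bS$ span $T\bX$ along $\bS$, the map $T^*\bX|_\bS\to T^*\bS\times\fg^*$ is a closed embedding. So the order filtration on $\cN$ is good over $D(\bS)\otimes\cU^{\rm op}$. In particular $N$ is finitely generated. Moreover $\gr\cN$ is a quotient of
$$\bigl(\cO(T^*\bX|_\bS)\otimes_{S(\fg)}\gr A\bigr)^e .$$

Let $r$ be the multiplicity of $A$ along $\overline\bO$, so that $r\le\deg A$. Filter $\gr A$ by the powers of the ideal of $\overline\bO$. Over $\bO$ the factors are equivariant coherent sheaves, hence vector bundles, of total rank $r$. Therefore, over $\bO$, the sheaf $\gr\cN$ is supported on the scheme $\bZ=\mu^{-1}(\bO)|_\bS$. Its multiplicity along each component of $\bZ$ is at most $er$ times that of $\bZ$.

The map $\bG\times\bZ\to\mu^{-1}(\bO)$ is smooth, being a base change of $\bG\times\bS\to\bX$. Hence $\dim\bZ\le\dim\bS+d$. Also the components of $\bZ$ have multiplicity at most $m_0$, the largest multiplicity of a component of the scheme $\mu^{-1}(\bO)$.

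The fiber of $\bZ$ over $x$ is $T_x^*\bS\times(\bO\cap\fh_x^\perp)$, and the characteristic cycle of $\cN'$ is the product of $T^*_x\bS$ with that of $N$. Thus $\AV(N)\cap\bO\subset\fh_x^\perp$. If $\Lambda$ is a $d$-dimensional component of $\bO\cap\fh_x^\perp$, then $T_x^*\bS\times\Lambda$ is a component of $\bZ$ for dimension reasons. Since $\cN'$ is a quotient of $\cN$, we get $\mult_{\overline\Lambda}N\le erm_0$.

\emph{Step 3: conclusion.}
The sum of the degrees of these $\overline\Lambda$ depends only on the orbit of $x$, and is zero unless $x$ is special. By Lemma \ref{special} it is bounded. Hence $\deg_\bO N\le Ce\deg A$. Proposition \ref{key} and Lemma \ref{square} now give
$$w\le\dim N\otimes_AM\le Ce\,\frac{\deg A}{\deg M}\le Ce\deg M .\qedhere$$
\end{proof}

\section{Representation theory}\label{s:rep}

\subsection{Proof of Theorem \ref{A}}\label{ss:A}
We may assume that $G$ is connected. Let $M$ be the Harish-Chandra module of the contragredient $\widetilde\pi$. Its orbit is $\bO=\bO(\pi)$. Its $K$-types are dual to those of $\pi$, so $\deg M\le C\deg\pi$ by Lemma \ref{compare}. Put $e=\rk\cE$ and $B=\Hom_G(\Sc(X,\cE),\pi)$.

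Each $T\in B$ gives a $\fg$-map $\varphi_T:M\to\Sc^*(X,\cE)$, $v\mapsto v\circ T$. Let $\supp T$ be the closure of the union of the supports of the $\varphi_T(v)$. Its complement is the largest open set on whose test sections $T$ vanishes. So $\supp T$ is $G$-invariant, and it is empty only if $T=0$.

On an affine open set $\bU$ over $\R$ with real coordinates, trivialize $\cE$ and the densities. Then $\varphi_T(v)$ becomes an $e$-tuple of generalized functions, on which $\fg$ acts through a map $\rho$ as in \S\ref{ss:local}. These generalized functions have finite order, because $\varphi_T(v)$ is tempered. So if they are supported on $\bY(\R)$, they are killed by a power of the ideal of $\bY$. When we shrink $\bU$ we intersect with the complex conjugate open set, so that $\bU$ stays defined over $\R$.

\emph{Step 1: supports.}
Let $\bZ$ be an irreducible component of the Zariski closure of $\supp T$. It is $\bG$-invariant and defined over $\R$. We claim that it is the closure of a special orbit.

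If not, Lemma \ref{special} lets us choose $\bU$ missing the other components, such that $\bY=\bZ\cap\bU$ is non-empty, is as in \S\ref{ss:local}, and has no special point. Let $F$ be generated by the coordinates of the $\varphi_T(v)$. By Proposition \ref{local}(i), after shrinking $\bU$, the set $\supp T$ misses $\bU(\R)$. This contradicts its Zariski density in $\bZ$.

\emph{Step 2: one orbit at a time.}
List the special orbits that have real points as $\bY_1,\dots,\bY_t$, in order of non-increasing dimension. Let $B_j\subset B$ consist of those $T$ whose support misses $\bY_1,\dots,\bY_j$. By Step 1 we have $B_t=0$, and each $T\in B_{j-1}$ is supported in $\bigcup_{i\ge j}\overline{\bY_i}$. The orbit $\bY_j$ is open in this union.

Fix a connected component $Y^0$ of $\bY_j(\R)$. It is a $G$-orbit, and it is Zariski dense in $\bY_j$. Suppose that $T_1,\dots,T_m\in B_{j-1}$ are such that the support of every non-trivial linear combination meets $Y^0$. By invariance each such support contains $Y^0$.

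Choose $\bU$ as in \S\ref{ss:local}, with $\bY=\bU\cap\bY_j=\bU\cap\bigcup_{i\ge j}\overline{\bY_i}$. Let $F$ be the module of $m$-tuples of generalized functions generated by the $e$ coordinates of the vectors $(\varphi_{T_1}(v),\dots,\varphi_{T_m}(v))$. By Proposition \ref{local}(ii), after shrinking $\bU$, the module $F_0$ is a connection of rank $w\le Ce\deg M$.

Generalized functions killed by $\fa$ are generalized functions on $\bY(\R)$ multiplied by $\delta(z)$. So the $m$ projections give $m$ solutions of this connection. Their germs at any point of $Y^0\cap\bU$ are linearly independent, because $F_0$ generates $F$. The germs of distribution solutions of a connection of rank $w$ form a space of dimension $w$. Hence $m\le w$.

It follows that $\dim B_{j-1}/B_j$ is at most $Ce\deg M$ times the number of components of $\bY_j(\R)$. Summing over $j$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{B}}\label{ss:B}
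Restriction of scalars doubles all dimensions in the definition of sphericity. So (i)$\Rightarrow$(ii) follows from Theorem \ref{A}. The implication (ii)$\Rightarrow$(iii) is trivial. Assume that (iii) holds and (i) fails.

\emph{Step 1: many invariant forms.}
Let $\bO_0$ be the Richardson orbit of $\bP$, and put $\bY=\bG_0/\bP$. The moment map $\nu:T^*\bY\to\overline{\bO_0}$ is onto, and $\dim\bO_0=2\dim\bY$. Hence
$$\{(\xi,\zeta)\in T^*\bX_0\times T^*\bY:\ \mu(\xi)=-\nu(\zeta)\in\bO_0\}$$
has dimension greater than $\dim(\bX_0\times\bY)$. This set lies in the union of the conormal bundles of the $\bG_0$-orbits on $\bX_0\times\bY$. So infinitely many orbits $\Omega$ have a conormal vector $(\xi,\zeta)$ with $\nu(\zeta)\in\bO_0$. Call these orbits \emph{large}.

Let $\Pi$ be the representation of $G$ on smooth differential forms on $Y=\bY(\C)$. Let $\cE$ be the complexified exterior algebra of $T^*X$. For a bundle $\cE'$ and a representation $\Pi'$, let $B(\cE',\Pi')$ be the space of continuous invariant bilinear forms on $\Sc(X,\cE')\times\Pi'$. By Frobenius reciprocity this space equals $\Hom_G(\Sc(X,\cE'),\widetilde{\Pi'})$.

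Each orbit $\Omega$ defines $b_\Omega\in B(\cE,\Pi)$ by $b_\Omega(\alpha,\beta)=\int_\Omega\alpha\wedge\beta$. The integral converges: Schwartz forms extend by zero to a smooth compactification, in which $\Omega$ has finite volume.

\emph{Step 2: a consequence of (iii).}
Let $0=\Pi_0\subset\dots\subset\Pi_n=\Pi$ be a composition series. We construct two-sided ideals $J_i\subset\cU$ with $\cV(J_i)\cap\bO=\emptyset$, and subspaces $W_i\subset B(\cE,\Pi)$ of finite codimension whose elements vanish on $\Sc(X,\cE)\times J_i\Pi_i$. Start with $J_0=\cU$ and $W_0=B(\cE,\Pi)$. Let $I_i$ be the annihilator of $\pi_i=\Pi_i/\Pi_{i-1}$.

If $\cV(I_i)$ misses $\bO$, put $J_i=J_{i-1}I_i$ and $W_i=W_{i-1}$.

Otherwise $\bO(\pi_i)=\bO$, since $\pi_i$ has Gelfand--Kirillov dimension at most $\dim_\R Y=\frac12\dim\bO$. Write $J_{i-1}=V\cU$ with $V$ finite-dimensional and stable under the adjoint action. Each $b\in W_{i-1}$ defines an element
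$$(\alpha\otimes u,\beta)\mapsto b(\alpha,u\beta)$$
of $B(\cE\otimes V,\pi_i)$. This space is finite-dimensional by (iii). Let $W_i$ be the kernel of this map on $W_{i-1}$, and put $J_i=J_{i-1}$.

\emph{Step 3: contradiction.}
Some non-trivial finite combination $b=\sum c_\Omega b_\Omega$ over large orbits lies in $W_n$. Take $\Omega$ of maximal dimension with $c_\Omega\ne0$. Near any point of $\Omega$ we have $b=c_\Omega b_\Omega$, which is a non-vanishing bundle-valued smooth density on $\Omega$.

Choose a conormal vector $(\xi,\zeta)$ to $\Omega$ with $\nu(\zeta)\in\bO_0$. The real moment map sends $\operatorname{Re}\zeta$ to a point of $\bO$. Choose $u\in J_n$ whose symbol does not vanish at that point. Then $u$ acts on $\Pi$ by a differential operator whose principal symbol is scalar and non-zero at $\operatorname{Re}\zeta$.

Applying this operator to $b$ gives a non-zero distribution, of transversal order along $\Omega$ equal to the order of $u$. So $b(\alpha,u\beta)\ne0$ for some $\alpha,\beta$. This contradicts $b\in W_n$. \qed

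\subsection{Examples}\label{ss:ex}

\begin{exm}
Let $\bG=\mathrm{SL}_2\times\mathrm{SL}_4$, and let $\bO$ be the product of the minimal orbits. It is the Richardson orbit attached to $\mathbb P^1\times\mathbb P^3$, and its preimage under $\nu$ consists of the covectors with both components non-zero. Let
$$\bH=\left\{\left(g,\begin{pmatrix}g&0\\u&1\end{pmatrix}\right):\ g\in\mathrm{SL}_2,\ u\in\operatorname{Mat}_2\right\}.$$
Write points of $\mathbb P^1\times\mathbb P^3$ as $([v],[w_1:w_2])$ with $v,w_1,w_2\in\C^2$. The $\bH$-orbits are the open set $\det(v,w_1)\ne0$, the divisor $\{\det(v,w_1)=0,\ w_1\ne0\}$, and the infinitely many lines $\mathbb P^1\times\{[0:w_2]\}$.

The set $\nu^{-1}(\fh^\perp)$ is the union of their conormal bundles. Only that of the divisor meets $\nu^{-1}(\bO)$. Hence $\dim\bO\cap\fh^\perp=4=\frac12\dim\bO$, and $\bG/\bH$ is $\bO$-spherical. It is not $\overline\bO$-spherical, because by \cite[Theorem B]{AG} that would force finitely many orbits.

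For a non-integer $s>0$, consider the smooth functions on $(\R^2\setminus0)\times(\R^4\setminus0)$ that are even in each variable and homogeneous of degrees $(-2-s,-4-s)$. They form an irreducible representation with orbit $\bO$. Integration against $|\det(v,w_1)|^s$ is a non-zero $H$-invariant functional on it.
\end{exm}

\begin{exm}
Let $G=\mathrm{SL}_3(\R)$ and let $\bH$ be the diagonal torus. It has finitely many orbits on $\bG/\bP=\mathbb P^2$, so $\bG/\bH$ is $\overline{\bO_{\min}}$-spherical. Induce from $P$ the representation $\operatorname{Sym}^{k-1}(\C^2)\otimes|\det|^s$ of its Levi factor $\mathrm{GL}_2(\R)$. For generic $s$ the result $\pi$ is irreducible, with orbit $\bO_{\min}$. Each $K$-type occurs at most $k$ times, so $\deg\pi\le Ck$ by Lemma \ref{compare}.

The group $H$ acts simply transitively on its open orbit in $\mathbb P^2(\R)$. For $s$ large of the appropriate sign, integration over $H$ converges and gives $k$ independent invariant functionals. So the multiplicity of $\widetilde\pi$ is at least $k$, and the linear order in Theorem \ref{A} is attained.
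\end{exm}

\begin{exm}
Let $\bG_0=\mathrm{Sp}_{2n}$ with $n\ge3$, let $\bH_0=\mathrm{Sp}_2$, and let $\bO_0=(\C^{2n}\setminus0)/\pm1$ be the minimal orbit. Then $\bO_0\cap\fh_0^\perp=(\C^{2n-2}\setminus0)/\pm1$ has dimension $2n-2>n$. So condition (i) of Theorem \ref{B} fails.

However, after restriction of scalars $\bO\cap\fh^\perp$ is a proper symplectic submanifold of $\bO$, so it contains no coisotropic subvariety. Let $N=\tau^*\otimes_{\cU(\fh)}A$ with $\dim\tau<\infty$. By Theorem \ref{Losev}, $NJ$ has no simple quotient. Hence $NJ=0$ and $\Hom_\fh(M,\tau)=0$. Thus all the multiplicities in condition (iii) vanish.
\end{exm}

\section{Reduction modulo $p$}\label{s:p}

\subsection{Preliminaries}
Any finite collection of algebraic data over $\C$ is defined over a finitely generated ring $R\subset\C$. After localizing $R$, we may assume that finitely many given modules with good filtrations, and their graded modules, are flat over $R$. We may also assume that finitely many given constructible sets have fibers of constant dimension. For infinitely many primes $p$ there is a homomorphism $s:R\to\mathbb F_p$ \cite{Cas}. We fix one with $p$ large, and denote reduction by a subscript $s$. It is essential that the residue field is $\mathbb F_p$ itself. In particular Frobenius twists may be ignored.

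The elements $\xi^p-\xi^{[p]}$ generate a central subalgebra $Z_p\cong\cO(\fg_s^*)$ of $\cU(\fg_s)$. The support of a module over $Z_p$ is its \emph{$p$-support}. The symbol of $\xi^p-\xi^{[p]}$ is $\xi^p$, so the associated variety of a finitely generated module is the asymptotic cone of its $p$-support.

Similarly, the center of the ring of crystalline differential operators on a smooth variety $\bZ_s$ is $\cO(T^*\bZ_s)$, so D-modules have $p$-supports. If $\bG$ acts on $\bZ$, then $Z_p$ maps to this center by $\mu^*$. See \cite[\S\S1,3]{BMR}.

\begin{lem}\label{psupp}
Let $I\subset\cU$ be a two-sided ideal with $\cV(I)$ in the nilpotent cone. Let $\mathbf L\subset\bG$ be an algebraic subgroup and $\chi$ a character of $\fl$. Let $I'$ be the right ideal generated by $I$ and the elements $\xi-\chi(\xi)$, $\xi\in\fl$. Then, for suitable $R$, the zero set of $I'_s\cap Z_p$ lies in $\bigl(\cV(I)\cap(\chi_a+\fl^\perp)\bigr)_s$.
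\end{lem}
\begin{proof}
Let $\Sigma$ be the zero set of $I_s\cap Z_p$, that is, the $p$-support of $(\cU/I)_s$. It is $\bG_s$-invariant.

The ideal $I$ meets the center of $\cU$ in finite codimension. So it contains a product of maximal ideals of the center, attached to weights $\lambda_i$ that we may assume defined over $R$. By Veldkamp's theorem \cite{Vel} (see \cite[\S3.1]{BMR}), a $\bG_s$-invariant polynomial $f\in Z_p$ belongs to the Harish-Chandra center, where its value at a weight $\lambda$ is $f(\lambda^p-\lambda)$. The $\lambda_i$ reduce to $\mathbb F_p$-points. Hence the invariants without constant term are nilpotent modulo $I_s$, and $\Sigma$ lies in the nilpotent cone.

Nilpotent orbits are stable under dilations, so $\Sigma$ is a cone. It therefore equals its asymptotic cone, which is $\cV(I)_s$.

Now let $\xi\in\fl_s$ be defined over $\mathbb F_p$. Modulo $I'_s$, the element $\xi^p-\xi^{[p]}$ equals
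$$\chi(\xi)^p-\chi(\xi^{[p]})=\chi(\xi)-\chi(\xi^{[p]}).$$
On $\mathbb F_p$-points, the $p$-operation is zero for a vector group and is the identity for a split torus. So this difference is $\chi_a(\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}\label{ss:D}
We may assume that $G$ is connected. Let $M$ be the Harish-Chandra module of $\pi$, and use the notation of \S\ref{ss:not}. Put $N=\C_\chi\otimes_{\cU(\fh)}A$. Then $\Hom_\fh(\pi,\chi)$ embeds into $(N\otimes_AM)^*$.

By Lemma \ref{psupp}, the $p$-support of $N_s$ lies in the union of the closed cone $(\overline\bO\setminus\bO)_s$ and the closure of $(\bO\cap(\chi_a+\fh^\perp))_s$. Passing to the asymptotic cone does not increase dimension. Hence
$$\dim\AV(N)\cap\bO\le\dim\bO\cap(\chi_a+\fh^\perp).$$
Both assertions now follow from Proposition \ref{key}. \qed

\subsection{Regularity}\label{ss:C}
A holonomic D-module is regular if each of its simple subquotients is the minimal extension of a connection whose restriction to every curve has regular singularities \cite[Ch.~5, 6]{HTT}.

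We use the following form of Turrittin's theorem \cite[Theorem 11.9]{Kat}. Suppose that a connection on a curve is irregular at a point of its compactification. Then, on a ramified cover with local parameter $t$, there is a meromorphic basis in which
\begin{equation}\label{Tur}
\nabla_{t\partial_t}=t\partial_t+t^{-r}Q(t),
\end{equation}
where $r\ge1$, the matrix $Q$ is regular at $t=0$, and $Q(0)$ is not nilpotent.

\begin{prop}\label{regular}
In Lemma \ref{psupp}, assume that $\chi_a=0$. Let $\bZ$ be a smooth equidimensional $\bG$-variety such that $\Lambda=\mu^{-1}(\cV(I)\cap\fl^\perp)$ has dimension at most $\dim\bZ$. Then $D_\bZ/I'D_\bZ$ is regular holonomic.
\end{prop}
\begin{proof}
The singular support lies in $\Lambda$, so the module is holonomic. Consider a simple subquotient. We pass to left modules by transposition in local coordinates, which changes $p$-supports only by a sign. On a suitable affine open set with coordinates $(y,z)$, the subquotient is $\C[\partial_z]\otimes E$, where $E$ is a connection on $\bY=\{z=0\}$.

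Suppose that $E$ is irregular. Choose a curve mapping to $\bY$ and a basis as in \eqref{Tur}. Choose $R$ so that all these data are defined over it, the subquotient remains a subquotient after reduction, and $Q(0)$ remains non-nilpotent.

The $p$-curvature on the curve is
$$\nabla_{t\partial_t}^p-\nabla_{t\partial_t}=t^{-pr}\bigl(Q(0)^p+O(t)\bigr),$$
which is not nilpotent. Since $p$-curvature commutes with pullback, the $p$-support of $E_s$ has a component $\Sigma$ that is not contained in the zero section. As $E_s$ is locally free, $\Sigma$ is finite over $\bY_s$ and dominates one of its components. So the cone spanned by $\Sigma$ has dimension $\dim\bY+1$.

On the reduction of $\C[\partial_z]\otimes E$, the $z_j^p$ act by zero and the $\partial_{z_j}^p$ act freely. Its $p$-support therefore contains $\Sigma\times\mathbb A^{\dim\bZ-\dim\bY}$, and spans a cone of dimension at least $\dim\bZ+1$. But by Lemma \ref{psupp} this $p$-support lies in the cone $\Lambda_s$, which has dimension at most $\dim\bZ$. This is a contradiction.
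\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Proposition \ref{regular} to $\bG\times\bG$. In both parts, the distribution is killed in one factor by $I$ and in the other by the image of $I$ under the principal anti-automorphism. The resulting ideal of $\cU\otimes\cU$ has variety $\Xi\times\Xi$. The distribution generates a quotient of the module in the proposition, so it suffices to bound $\dim\Lambda$. We do this over each orbit $\bO\subset\Xi$.

For (i), take $\bZ=\bX\times\bY$ and $\mathbf L=\Delta\bG$. As in the proof of \cite[Theorem E]{AG}, the part of $\Lambda$ over $\bO$ has dimension at most
$$\dim\mu_\bX^{-1}(\bO)+\dim\mu_\bY^{-1}(\bO)-\dim\bO\le\dim\bZ .$$

For (ii), take $\bZ=\bG$ and $\mathbf L=\bH_1\times\bH_2$. The part of $\Lambda$ over $\bO$ consists of the pairs $(g,\phi)$ with $\phi\in\bO\cap\fh_1^\perp$ and $g^{-1}\phi\in\bO\cap\fh_2^\perp$. Its dimension is at most
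$$\tfrac12\dim\bO+\tfrac12\dim\bO+(\dim\bG-\dim\bO)=\dim\bG .\qedhere$$
\end{proof}

\end{document}
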